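\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathrm E}
\renewcommand{\P}{\mathrm P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\T}{\top}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\TV}{TV}

\begin{document}
\title{Change points in high-dimensional VAR processes:\\ equivalence with a Gaussian matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Structural breaks in high-dimensional vector autoregressions (VAR) are usually studied one structural assumption at a time. We show that the serial dependence can be removed from the problem altogether. If the intervals between breaks are longer than a constant multiple of the dimension, a Gaussian VAR trajectory can be converted into independent observations of its transition matrices in Gaussian white noise, with an exponentially small error in total variation. The conversion covers unit-root and explosive processes, and its condition on the sample size has the optimal order. For stable processes it can be reversed. With standard innovations, it is locally lossless in the limit of intervals much longer than the dimension. Upper and lower bounds therefore transfer from the Gaussian model for every structural assumption and every bounded loss. We obtain the detection boundary for a low-rank change, with its exact constant, and the minimax rate for locating the change, which has a phase transition governed by the rank.
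\end{abstract}

\section{Introduction}
Vector autoregressions are the standard linear description of a multivariate time series \citep{Lut}. In dimension $p$ the transition matrix has $p^2$ entries, so high-dimensional theory assumes that it has low rank \citep{NW}, is sparse \citep{BM}, or is a sum of two such matrices \citep{BLM}. Over a long record the matrix is unlikely to stay constant. One then needs to know whether it has changed, and when.

For independent Gaussian observations with a change in the mean, these questions have precise answers \citep{LGS,VFLR}. For VAR processes each answer has been sought separately, by adapting the arguments to dependent data. This typically requires stability, gives constants that diverge near a unit root, and leaves a gap between the upper and lower bounds. Our goal is to compare the two statistical experiments themselves, so that results for one become results for the other.

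\subsection{Piecewise VAR model}
We observe $X_0,\dots,X_T\in\bR^p$ with
\begin{equation}\label{eq:var}
X_{t+1}=\Theta^{(t)}X_t+Z_{t+1},\qquad 0\le t<T,
\end{equation}
where the $Z_t$ are i.i.d.\ $\cN_p(0,\Sigma_Z)$ and independent of $X_0$. The following assumption is in force throughout.

\begin{assumption}\label{a:bound}
For known $\gamma>0$ and $\nu\ge1$, we have $\|\Theta^{(t)}\|_\op\le\gamma$ for all $t$, and the eigenvalues of $\Sigma_Z$ lie in $[1/\nu,\nu]$.
\end{assumption}

The bound $\gamma$ may exceed one, and $X_0$ is arbitrary. If $\|\Theta\|_\op<1$, let $\Sigma(\Theta)$ be the solution of $\Sigma=\Theta\Sigma\Theta^\T+\Sigma_Z$. Some of the results also use the following condition.

\begin{assumption}[Stability]\label{a:stab}
$\gamma<1$ and $X_0\sim\cN_p(0,\Sigma(\Theta^{(0)}))$.
\end{assumption}

There is a single change at $\tau$ if $\Theta^{(t)}=\Theta_1$ for $t<\tau$ and $\Theta^{(t)}=\Theta_2$ for $t\ge\tau$. Following \citet{EKR}, its energy is $\mathcal E=q(\tau/T)\|\Theta_2-\Theta_1\|_2$, where $q(x)=\sqrt{x(1-x)}$.

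\subsection{Related work}
Our starting point is \citet{EKR}. For stable matrices of rank at most $R$, their test detects a change when $\mathcal E^2\gtrsim Rp/T$, up to a logarithmic term. Their lower bound applies when $\mathcal E^2=o(p/T\wedge T^{-1/2})$. They also remark that $\tau$ can be estimated consistently when $\mathcal E^2\gtrsim Rp\log T/T$. Localization in stable sparse, or low-rank plus sparse, models is treated by \citet{SS}, \citet{WYRW} and \citet{BSM}. \citet{XCS} give guarantees for online detection, and \citet{Sim} study estimation without mixing.

Equivalence with a Gaussian shift in the sense of \citet{LeCam} is known for several univariate time series models \citep{GN,GNZ,BMR}. In high dimension a direct normal approximation is too costly: a $p\times p$ Wishart matrix with $n$ degrees of freedom is close in total variation to a Gaussian matrix only if $n\gg p^3$ \citep{BDER}. \citet{BH} get around this for the sparse spiked covariance model. We know of no such comparison for high-dimensional autoregressions.

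Several ingredients of our proofs come from elsewhere. Conditioning on intermediate observations to obtain exact inference goes back to \citet{Oga} and was developed by \citet{DT}. Building a reduction from a nearly positive signed kernel is the approach of \citet{LBP}. Lemma~\ref{l:dual} is a case of the duality for characteristic polynomials in \citet{Des}. Predictable weights with a prescribed quadratic variation are used in sequential estimation \citep{LS} and in online debiasing \citep{DJM}. Lemma~\ref{l:query} is in the spirit of \citet{ST}.

\subsection{Our contributions}
Our main result compares \eqref{eq:var} with the observation of one matrix in white noise for each interval between breaks. It has three parts.
\begin{itemize}
\item The trajectory is at least as informative as the Gaussian model, up to a constant factor in the sample size, once the intervals have length at least $36p$ (Theorem~\ref{t:up}). No stability is needed. The order $p$ cannot be lowered (Proposition~\ref{p:nec}).
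\item For stable processes the converse holds (Theorem~\ref{t:low}).
\item For stable processes with $\Sigma_Z=\id$, both comparisons hold with the exact Fisher information and an arbitrarily small loss (Theorem~\ref{t:sharp}).
\end{itemize}
We then return to a change of rank $R$. Theorem~\ref{t:test} gives the exact detection boundary at a given location. Theorem~\ref{t:loc} gives the minimax localization error for a jump of Frobenius norm $\kappa$. This error drops from $p^2/(T\kappa^4)$ to $\kappa^{-2}$ when $T\kappa^2$ passes the order $Rp$. The rate $Rp/T$ of \citet{EKR} is thus the threshold for locating the change as well as if both matrices were known.

The results rely on Gaussian innovations. The constants in the construction are large, and we make no claim about its numerical performance.

\subsection{Notation}
We write $\|\cdot\|_2$ and $\ip{\cdot}{\cdot}$ for the Frobenius norm and inner product, $\|\cdot\|_\op$ for the operator norm, $\preceq$ for the semidefinite order and $\TV$ for the total variation distance between laws. The symbols $G,G',G_j,\dots$ denote independent matrices with i.i.d.\ $\cN(0,1)$ entries, of size $p\times p$ unless stated otherwise. The matrix $\Gamma$ is a standard Gaussian element of the space of symmetric $d\times d$ matrices, and $\varphi$ is its density. Its diagonal entries have variance $1$ and its other entries have variance $1/2$.

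An interval $I=[s,s+n)$ is a set of $|I|=n$ transitions and carries the data $X_s,\dots,X_{s+n}$. It is \emph{homogeneous} if $\Theta^{(t)}$ is constant on it. Positive constants $c,C$ may change from line to line. They depend only on $\gamma$, $\nu$ and, where these appear, on $\eps$ and $\alpha$.

\section{Change-point detection problem}

\subsection{Transition matrix estimation}\label{s:est}
We first construct a randomized estimator whose error is a Gaussian matrix. Let $I=[s,s+n)$ with $n\ge36p$. Put $d=2p$ and $n_0=\lfloor n/3\rfloor$, and let $m$ be the largest odd integer with $m\le n_0-d$. Then $m\ge4d$ and $m\ge n/5$. Set
\[
k=\frac{m-d-1}2,\qquad a=10\sqrt m,\qquad b=\frac{640\,\nu(1+\gamma)^2}{\sqrt m},\qquad \sigma_+=2100\,\nu(1+\gamma)^2 .
\]
For a symmetric $d\times d$ matrix $U$ and $h\in\bR^k$, define a polynomial and a probability density by
\[
P(U,h)=\prod_{l=1}^k\det(U+h_l\,\id),\qquad \pi(h)\propto e^{-\|h\|_2^2}\prod_{l<l'}(h_l-h_{l'})^4 .
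\]

\emph{Step 1.} Let $\mathfrak W$ and $\mathfrak D$ be the $d\times n_0$ matrices whose columns are the stacked pairs $(X_{s+3i+1},X_{s+3i+2})$ and $(X_{s+3i},X_{s+3i+3})$, $0\le i<n_0$. As a measurable function of $\mathfrak D$, choose an $n_0\times m$ matrix $O$ with orthonormal columns and $\mathfrak DO=0$. Put $A=b\,\mathfrak WOO^\T\mathfrak W^\T$.

\emph{Step 2.} If $A\succ2a\,\id$, draw a symmetric matrix $H$ and a vector $h$ from the density proportional to
\begin{equation}\label{eq:kernel}
\varphi(H)\,\pi(h)\,P(A+H,h)\,\one\{\|H\|_\op\le a,\ \|h\|_\infty\le a\}.
\end{equation}
Otherwise put $H=0$.

\emph{Step 3.} With $H_{21}$ the lower left $p\times p$ block of $H$, return
\[
Y_I=-2bH_{21}+(\sigma_+^2/n-2b^2)^{1/2}G' .
\]
Each interval uses its own auxiliary randomness. The construction involves only the data on $I$ and the bounds $\gamma,\nu$.

\begin{theorem}\label{t:up}
Let $I=[s,s+n)$ with $n\ge36p$, and suppose that $\Theta^{(t)}=\Theta$ on $I$. Then
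\[
\TV\Bigl(Y_I,\ \Sigma_Z^{-1}\Theta+\frac{\sigma_+}{\sqrt n}\,G\Bigr)\le2e^{-n/160}.
\]
Moreover, $Y_I$ is independent of the collection formed by all $X_t$ with $t\le s$ or $t\ge s+n$ and all $Y_{I'}$ with $I'\cap I=\emptyset$.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:cond}, $A$ is independent of that collection. It is a Wishart matrix with scale $bJ^{-1}$, where $J_{21}=-\Sigma_Z^{-1}\Theta$. By Lemma~\ref{l:extract}, $2bH$ is within $2e^{-m/32}$ of $J+2b\Gamma$. The entries of $2b\Gamma_{21}$ are independent with variance $2b^2\le\sigma_+^2/n$, and $m\ge n/5$.
\end{proof}

Multiplication by $\Sigma_Z^{-1}$ preserves the rank of a jump and changes its norm by a factor of at most $\nu$. So $\Sigma_Z$ need not be known for change-point problems. By the independence statement, a break inside one interval of a partition does not affect the outputs on the homogeneous ones.

For the next two theorems, fix a partition of $[0,T)$ into consecutive intervals $I_1,\dots,I_K$ of lengths $n_1,\dots,n_K$, and let $\Theta^{(t)}=\Theta_j$ on $I_j$. Put $\delta_*=C\sum_je^{-cn_j}$. To \emph{simulate} one experiment from another means to apply a Markov kernel that does not depend on $(\Theta_j)$; see Appendix~\ref{s:def}.

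\begin{theorem}\label{t:low}
Let Assumption~\ref{a:stab} hold, let $\Sigma_Z$ be known and let $n_j\ge p$ for all $j$. There is $\sigma_-=\sigma_-(\gamma,\nu)>0$ such that the trajectory can be simulated from $(\Sigma_Z^{-1}\Theta_j+\sigma_-n_j^{-1/2}G_j)_{j\le K}$ with error $\delta_*$.
\end{theorem}

Take any set of parameters $(\Theta_j)$ and any loss with values in $[0,1]$. Let $\mathfrak r$ be the minimax risk in model \eqref{eq:var} with known $\Sigma_Z$, and let $\mathfrak r_G(\sigma)$ be the minimax risk given $(\Theta_j+\sigma n_j^{-1/2}G_j)_{j\le K}$. If all $n_j\ge36p$, the two theorems give, after multiplying by $\Sigma_Z^{\pm1}$ and adding noise,
\begin{equation}\label{eq:transfer}
\mathfrak r_G(\sigma_-/\nu)-\delta_*\ \le\ \mathfrak r\ \le\ \mathfrak r_G(\nu\sigma_+)+\delta_* .
\end{equation}
Only the left inequality uses stability. This covers low-rank, sparse and mixed structures, and any number of breaks on the partition. The constant factors can be removed as follows.

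\begin{theorem}\label{t:sharp}
Let Assumption~\ref{a:stab} hold with $\Sigma_Z=\id$. Let $\eps\in(0,1)$, let $n_j\ge Cp$ for all $j$, and fix positive definite matrices $\Sigma_1^*,\dots,\Sigma_K^*$.
\begin{enumerate}
\item[(a)] On the set where $\Sigma(\Theta_j)\succeq\Sigma_j^*$ for all $j$, the matrices $\bigl(\Theta_j+(1+\eps)G_j(n_j\Sigma_j^*)^{-1/2}\bigr)_{j\le K}$ can be simulated from the trajectory with error $\delta_*$.
\item[(b)] On the set where $\Sigma(\Theta_j)\preceq\Sigma_j^*$ for all $j$, the trajectory can be simulated from the matrices $\bigl(\Theta_j+(1-\eps)G_j(n_j\Sigma_j^*)^{-1/2}\bigr)_{j\le K}$ with error $\delta_*$.
\end{enumerate}
\end{theorem}

Theorems~\ref{t:low} and~\ref{t:sharp} are proved in Appendices~\ref{s:sharp} and~\ref{s:conv}. The matrix $\Sigma(\Theta)$ is the Fisher information per observation for each row of $\Theta$, and it is Lipschitz in operator norm on the ball $\|\Theta\|_\op\le\gamma$. The two parts therefore match, up to a factor $1+O(\eps)$, on a small operator-norm neighbourhood of any stable matrix. Since $\Sigma(\Theta)\succeq\id$, part (a) with $\Sigma_j^*=\id$ holds on the whole class. In this sense white noise is the least favourable stable process.

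\begin{remark}
Under Assumption~\ref{a:stab}, a break need not lie on the partition if it is small. Consider one break of size $\kappa$ at an unknown time, and a partition into intervals of length between $w$ and $2w$, with $w\ge C(p+\log T)$. By Pinsker's inequality, moving the break to the next point of the partition changes the law of the trajectory by at most $C\kappa\sqrt w$. The same is true of the sequence $(\Theta^{(t)}+\sigma G_t)_{t<T}$. Thus \eqref{eq:transfer} holds for this sequence with error $C/T+C\kappa\sqrt w$.
\end{remark}

The condition on the length in Theorem~\ref{t:up} has the right order.

\begin{prop}\label{p:nec}
Let $\nu>1$ and $p\ge3$. For every estimator of the entry $(\Sigma_Z^{-1}\Theta)_{12}$ there is a stationary process without breaks, satisfying Assumption~\ref{a:bound}, for which the error is at least $c\min(1,\sqrt p/T)$ with probability at least $1/3$.
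\end{prop}

If $T\to\infty$ and $T/p\to0$, this error is much larger than $T^{-1/2}$. No statistic can then satisfy Theorem~\ref{t:up}, whatever the constant $\sigma_+$.

\subsection{Testing procedure}
Fix $\tau$ and put $\ell=\tau\wedge(T-\tau)$. We test
\[
\mathrm H_0:\ \Theta_1=\Theta_2\qquad\text{against}\qquad \mathrm H_1:\ \rank(\Theta_2-\Theta_1)\le R,\quad \mathcal E\ge\mathcal R,
\]
where $1\le R\le p$. Apply Theorem~\ref{t:sharp}(a) with $\Sigma_j^*=\id$ on each side of $\tau$, and subtract the two outputs. After scaling, the result is within $\delta_*$ of
\begin{equation}\label{eq:diff}
\frac{M}{1+\eps}+G,\qquad M=\sqrt T\,q(\tau/T)(\Theta_2-\Theta_1).
\end{equation}
We reject when its Frobenius norm is large or, if $R$ is fixed, when its operator norm is large. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{t:test}
Let Assumption~\ref{a:stab} hold with $\Sigma_Z=\id$ and $\gamma$ fixed. Let $p\to\infty$, $\ell/p\to\infty$ and $T\mathcal R^2/p\to\lambda\in(0,\infty)$.
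\begin{enumerate}
\item[(a)] If $R\to\infty$, the minimax type II error at level $\alpha\in(0,1)$ tends to $\Phi\bigl(\Phi^{-1}(1-\alpha)-\lambda/\sqrt2\bigr)$.
\item[(b)] If $R$ is fixed, the minimax sum of the two errors tends to zero when $\lambda>R$, and stays bounded away from zero when $\lambda<R$.
\end{enumerate}
\end{theorem}

The proof is in Appendices~\ref{s:testup} and~\ref{s:testlow}. The Gaussian calculations in it are of a familiar kind \citep{CN,OMH}. The point is that they now apply to \eqref{eq:var} with no loss in the constant.

\begin{remark}
For any $\gamma$ and unknown $\Sigma_Z$, use Theorem~\ref{t:up} instead. The chi-square test based on $\|Y_{[\tau,T)}-Y_{[0,\tau)}\|_2^2$ has both errors at most $\alpha$ when $\ell\ge Cp$ and $\mathcal E^2\ge Cp/T$, whatever the rank.
\end{remark}

\subsection{Localization procedure}
Put $n=\lfloor T/4\rfloor$. Let $\mathcal U(R,\kappa)$ be the class of single changes with
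\[
n\le\tau\le T-n,\qquad \rank(\Theta_2-\Theta_1)\le R,\qquad \|\Theta_2-\Theta_1\|_2\ge\kappa .
\]
For $u>0$ define
\[
\rho_u=\frac1{\kappa^2}+\frac{p^2}{T\kappa^4}\,\one\{T\kappa^2<uRp\}.
\]
Let $Y_1=Y_{[0,n)}$, $Y_2=Y_{[T-n,T)}$ and $\bar B=(Y_1+Y_2)/2$. Let $D$ be a best rank-$R$ approximation of $Y_2-Y_1$ if $T\kappa^2\ge CRp$, and let $D=Y_2-Y_1$ otherwise. For $I\subset[n,T-n)$ we use one of the statistics
\begin{equation}\label{eq:FI}
F_I=\frac1{|I|}\sum_{t\in I}\bigl(\Sigma_Z^{-1}X_{t+1}-\bar BX_t\bigr)X_t^\T\qquad\text{or}\qquad F_I=Y_I-\bar B .
\end{equation}
The first is for stable processes with known $\Sigma_Z$, and the second is for the general case. Give $I$ the label $2$ if $\ip D{F_I}>0$ and the label $1$ otherwise.

Fix an integer $w_0$. For $w\in\{w_0,2w_0,4w_0,\dots\}$, the \emph{cells} of length $w$ are the intervals $[n+iw,n+(i+1)w)$, $i\ge0$, contained in $[n,T-n)$. Call $t\in[n,T-n]$ \emph{compatible} if, for each $w$, the last two cells contained in $[n,t)$ have label $1$ and the first two contained in $[t,T-n)$ have label $2$. Cells that do not exist are ignored. Let $\hat\tau$ be the first compatible point, or $n$ if there is none.

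\begin{theorem}\label{t:loc}
Let $\alpha\in(0,1)$ and $T\ge Cp$.
\begin{enumerate}
\item[(a)] For a suitable $w_0$, the following holds with probability at least $1-\alpha$, uniformly over $\mathcal U(R,\kappa)$. Under Assumption~\ref{a:stab} with known $\Sigma_Z$, we have $|\hat\tau-\tau|\le C(1+\rho_C)$. For any $\gamma$ and unknown $\Sigma_Z$, we have $|\hat\tau-\tau|\le C(p+\rho_C)$.
\item[(b)] Let Assumption~\ref{a:stab} hold with $\Sigma_Z=\id$, and let $\kappa^2\le cR$. Every estimator $\tilde\tau$ satisfies
\[
\sup_{\mathcal U(R,\kappa)}\P\bigl\{|\tilde\tau-\tau|\ge\lfloor c\,(T\wedge\rho_c)\rfloor\bigr\}\ge\tfrac14 .
\]
\end{enumerate}
\end{theorem}

The proof is in Appendices~\ref{s:locup} and~\ref{s:loclow}. A condition like $\kappa^2\le cR$ is needed because the class is empty when $\kappa^2>4\gamma^2R$. For stable processes the two bounds match, except in the window $cRp\le T\kappa^2<CRp$ where the transition takes place. In particular, an error $o_\P(T)$ is attainable if and only if $T\kappa^2/p\to\infty$. The lower bound uses $\Theta_1=0$, so it also holds in the class of \citet{EKR}.

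\begin{remark}
A term analogous to $p^2/(T\kappa^4)$ appears for dense changes in the mean \citep{WS}. Part (b) shows that low rank does not improve on it until $T\kappa^2$ reaches the order $Rp$. We do not know whether the additive term $p$ in part (a) is needed for unstable processes.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem[Bai et al.(2023)]{BSM} P. Bai, A. Safikhani and G. Michailidis. Multiple change point detection in reduced rank high dimensional vector autoregressive models. \emph{J. Amer. Statist. Assoc.} 118, 2023.
\bibitem[Basu et al.(2019)]{BLM} S. Basu, X. Li and G. Michailidis. Low rank and structured modeling of high-dimensional vector autoregressions. \emph{IEEE Trans. Signal Process.} 67, 2019.
\bibitem[Basu and Michailidis(2015)]{BM} S. Basu and G. Michailidis. Regularized estimation in sparse high-dimensional time series models. \emph{Ann. Statist.} 43, 2015.
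\bibitem[Benaych-Georges and Nadakuditi(2012)]{BN} F. Benaych-Georges and R. R. Nadakuditi. The singular values and vectors of low rank perturbations of large rectangular random matrices. \emph{J. Multivariate Anal.} 111, 2012.
\bibitem[Bresler and Harbuzova(2025)]{BH} G. Bresler and A. Harbuzova. Computational equivalence of spiked covariance and spiked Wigner models via Gram--Schmidt perturbation. arXiv:2503.02802, 2025.
\bibitem[Bubeck et al.(2016)]{BDER} S. Bubeck, J. Ding, R. Eldan and M. R\'acz. Testing for high-dimensional geometry in random graphs. \emph{Random Structures Algorithms} 49, 2016.
\bibitem[Butucea et al.(2024)]{BMR} C. Butucea, A. Meister and A. Rohde. Asymptotic equivalence of locally stationary processes and bivariate Gaussian white noise. arXiv:2410.05751, 2024.
\bibitem[Cai and Guo(2017)]{CG} T. T. Cai and Z. Guo. Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.} 45, 2017.
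\bibitem[Carpentier and Nickl(2015)]{CN} A. Carpentier and R. Nickl. On signal detection and confidence sets for low rank inference problems. \emph{Electron. J. Stat.} 9, 2015.
\bibitem[Davidson and Szarek(2001)]{DS} K. Davidson and S. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces I}, 2001.
\bibitem[Deshpande et al.(2023)]{DJM} Y. Deshpande, A. Javanmard and M. Mehrabi. Online debiasing for adaptively collected high-dimensional data with applications to time series analysis. \emph{J. Amer. Statist. Assoc.} 118, 2023.
\bibitem[Desrosiers(2009)]{Des} P. Desrosiers. Duality in random matrix ensembles for all $\beta$. \emph{Nuclear Phys. B} 817, 2009.
\bibitem[Dufour and Torr\`es(2000)]{DT} J.-M. Dufour and O. Torr\`es. Markovian processes, two-sided autoregressions and finite-sample inference for stationary and nonstationary autoregressive processes. \emph{J. Econometrics} 99, 2000.
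\bibitem[Eaton(1989)]{Eat} M. L. Eaton. \emph{Group Invariance Applications in Statistics}. IMS, 1989.
\bibitem[Enikeeva et al.(2023)]{EKR} F. Enikeeva, O. Klopp and M. Rousselot. Change point detection in low-rank VAR processes. arXiv:2305.00311, 2023.
\bibitem[Golubev et al.(2010)]{GNZ} G. Golubev, M. Nussbaum and H. Zhou. Asymptotic equivalence of spectral density estimation and Gaussian white noise. \emph{Ann. Statist.} 38, 2010.
\bibitem[Grama and Neumann(2006)]{GN} I. Grama and M. Neumann. Asymptotic equivalence of nonparametric autoregression and nonparametric regression. \emph{Ann. Statist.} 34, 2006.
\bibitem[Janson(1997)]{Jan} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem[Lai and Siegmund(1983)]{LS} T. L. Lai and D. Siegmund. Fixed accuracy estimation of an autoregressive parameter. \emph{Ann. Statist.} 11, 1983.
\bibitem[Le Cam(1986)]{LeCam} L. Le Cam. \emph{Asymptotic Methods in Statistical Decision Theory}. Springer, 1986.
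\bibitem[Liptser and Shiryaev(2001)]{LSh} R. Liptser and A. Shiryaev. \emph{Statistics of Random Processes I}. Springer, 2001.
\bibitem[Liu et al.(2021)]{LGS} H. Liu, C. Gao and R. Samworth. Minimax rates in sparse, high-dimensional change point detection. \emph{Ann. Statist.} 49, 2021.
\bibitem[Lou et al.(2024)]{LBP} M. Lou, G. Bresler and A. Pananjady. Computationally efficient reductions between some statistical models. arXiv:2402.07717, 2024.
\bibitem[L\"utkepohl(2005)]{Lut} H. L\"utkepohl. \emph{New Introduction to Multiple Time Series Analysis}. Springer, 2005.
\bibitem[Negahban and Wainwright(2011)]{NW} S. Negahban and M. Wainwright. Estimation of (near) low-rank matrices with noise and high-dimensional scaling. \emph{Ann. Statist.} 39, 2011.
\bibitem[Ogawara(1951)]{Oga} M. Ogawara. A note on the test of serial correlation coefficients. \emph{Ann. Math. Statist.} 22, 1951.
\bibitem[Onatski et al.(2014)]{OMH} A. Onatski, M. Moreira and M. Hallin. Signal detection in high dimension: the multispiked case. \emph{Ann. Statist.} 42, 2014.
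\bibitem[Ren et al.(2015)]{RSZZ} Z. Ren, T. Sun, C.-H. Zhang and H. Zhou. Asymptotic normality and optimalities in estimation of large Gaussian graphical models. \emph{Ann. Statist.} 43, 2015.
\bibitem[Safikhani and Shojaie(2022)]{SS} A. Safikhani and A. Shojaie. Joint structural break detection and parameter estimation in high-dimensional nonstationary VAR models. \emph{J. Amer. Statist. Assoc.} 117, 2022.
\bibitem[Simchowitz et al.(2018)]{Sim} M. Simchowitz, H. Mania, S. Tu, M. Jordan and B. Recht. Learning without mixing: towards a sharp analysis of linear system identification. \emph{COLT}, 2018.
\bibitem[Smith and Thakurta(2022)]{ST} A. Smith and A. Thakurta. Fully adaptive composition for Gaussian differential privacy. Preprint, 2022.
\bibitem[Vershynin(2018)]{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem[Verzelen et al.(2023)]{VFLR} N. Verzelen, M. Fromont, M. Lerasle and P. Reynaud-Bouret. Optimal change-point detection and localization. \emph{Ann. Statist.} 51, 2023.
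\bibitem[Wang et al.(2019)]{WYRW} D. Wang, Y. Yu, A. Rinaldo and R. Willett. Localizing changes in high-dimensional vector autoregressive processes. Preprint, 2019.
\bibitem[Wang and Shao(2023)]{WS} R. Wang and X. Shao. Dating the break in high-dimensional data. \emph{Bernoulli} 29, 2023.
\bibitem[Xin et al.(2023)]{XCS} L. Xin, G. Chiu and S. Sundaram. Online change points detection for linear dynamical systems with finite sample guarantees. arXiv:2311.18769, 2023.
\end{thebibliography}

\appendix
\section{Definitions from minimax theory}\label{s:def}
Let $(\P_\theta)$ and $(\mathrm Q_\theta)$ be two experiments with the same parameter set. The second can be \emph{simulated from the first with error $\delta$} if some Markov kernel $\mathsf K$, not depending on $\theta$, satisfies $\TV(\mathsf K\P_\theta,\mathrm Q_\theta)\le\delta$ for all $\theta$. Composing with $\mathsf K$ turns a procedure for the second experiment into one for the first. For a loss with values in $[0,1]$, the risk changes by at most $\delta$ at each $\theta$.

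Tests and estimators may be randomized. The type I and type II errors of a test are the suprema of its error probabilities over $\mathrm H_0$ and $\mathrm H_1$. The minimax type II error at level $\alpha$ is the infimum of the type II error over tests with type I error at most $\alpha$.

\section{Proof of the upper bounds}

\subsection{Lemmas for Theorem~\ref{t:up}}
We use the notation of Section~\ref{s:est}.

\begin{lemma}\label{l:cond}
Let $\Theta^{(t)}=\Theta$ on $I$. Put $B=\Sigma_Z^{-1}\Theta$, $Q=\Sigma_Z^{-1}+\Theta^\T\Sigma_Z^{-1}\Theta$ and
\[
J=\begin{pmatrix}Q&-B^\T\\-B&Q\end{pmatrix}.
\]
Then $0\prec J\preceq\nu(1+\gamma)^2\id$. Given all the $X_t$ that do not enter $\mathfrak W$, the columns of $\mathfrak WO$ are i.i.d.\ $\cN_d(0,J^{-1})$.
\end{lemma}
\begin{proof}
Write $(x_1,x_2)$ for a column of $\mathfrak W$ and $(x_0,x_3)$ for the matching column of $\mathfrak D$. The density of the trajectory given $X_0$ is a product over transitions. It depends on $(x_1,x_2)$ only through
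\[
\exp\Bigl\{-\frac12\sum_{i=0}^2(x_{i+1}-\Theta x_i)^\T\Sigma_Z^{-1}(x_{i+1}-\Theta x_i)\Bigr\},
\]
and this factor involves no other column of $\mathfrak W$. The part of the sum that is quadratic in $(x_1,x_2)$ is positive definite and has matrix $J$. The linear part of the exponent is $x_1^\T Bx_0+x_2^\T B^\T x_3$. Conditionally, therefore,
\[
\mathfrak W=J^{-1}\mathrm{diag}(B,B^\T)\,\mathfrak D+J^{-1/2}G
\]
with a $d\times n_0$ standard Gaussian matrix $G$. The matrix $O$ is fixed by the conditioning, $\mathfrak DO=0$, and $GO$ is standard Gaussian. Finally $\|J\|_\op\le\|Q\|_\op+\|B\|_\op\le\nu(1+\gamma)^2$.
\end{proof}

\begin{lemma}\label{l:extract}
Let $A$ be a Wishart matrix with $m$ degrees of freedom and scale $bJ^{-1}$, where $0\prec J\preceq\nu(1+\gamma)^2\id$. Draw $H$ as in Step 2. Then $\TV(2bH,J+2b\Gamma)\le2e^{-m/32}$.
\end{lemma}
\begin{proof}
Put $\tilde J=J/b$ and $\eta=e^{-2m}$. Then $\|\tilde J\|_\op\le\sqrt m/640$, and $A$ has density proportional to $\det(A)^ke^{-\ip{\tilde J}A/2}$ on the positive definite cone.

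For $A\succ2a\,\id$, let $z(A)$ be the integral of \eqref{eq:kernel}. The polynomial $P(A+H,h)$ is positive on the domain of integration. Lemmas~\ref{l:dual} and~\ref{l:tail} then give
\begin{equation}\label{eq:norm}
1-\eta\le\frac{\det(A)^k}{z(A)}\le1+\eta .
\end{equation}
Let $U=A+H$ and consider the event $\mathcal F=\{U\succ3a\,\id,\ \|H\|_\op\le a\}$. It is a product set in the variables $(U,H)$, and it implies $A\succ2a\,\id$. Since
\[
e^{-\ip{\tilde J}A/2}\varphi(H)\propto e^{-\ip{\tilde J}U/2}\varphi(H-\tilde J/2),
\]
the density of $(U,H)$ on $\mathcal F$ is proportional to
\[
\frac{\det(U-H)^k}{z(U-H)}\cdot\Bigl[e^{-\ip{\tilde J}U/2}\int_{\|h\|_\infty\le a}P(U,h)\pi(h)\,dh\Bigr]\cdot\varphi(H-\tilde J/2).
\]
The bracket depends only on $U$. By \eqref{eq:norm}, the density of $H$ given $\mathcal F$ is at least $(1-2\eta)\varphi(H-\tilde J/2)$ on $\{\|H\|_\op\le a\}$. Hence
\[
\TV(H,\tilde J/2+\Gamma)\le\P(\mathcal F^c)+2\eta+\P\{\|\Gamma\|_\op>9\sqrt m\}.
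\]
By the net bound of Appendix~\ref{s:aux}, the last term is at most $9^de^{-81m/8}\le\eta$.

The event $\mathcal F$ contains $\{A\succ4a\,\id\}$. As $m\ge4d$, the smallest singular value of a $d\times m$ standard Gaussian matrix exceeds $\sqrt m/4$ with probability at least $1-e^{-m/32}$. In that case the smallest eigenvalue of $A$ exceeds $(640/\sqrt m)(m/16)=4a$. The total error is at most $e^{-m/32}+3\eta\le2e^{-m/32}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}(a)}\label{s:sharp}
We use an efficient martingale estimator on most of each interval. Its bias is then cancelled exactly by the estimator of Theorem~\ref{t:up}, computed on a short final piece.

Consider one interval and drop the index $j$. Write $\Sigma=\Sigma(\Theta)$, so that $\id\preceq\Sigma\preceq(1-\gamma^2)^{-1}\id$. Let $\eta\in(0,1/4)$ be small, depending on $\gamma$ and $\eps$. Split the interval into consecutive pieces $I',I'',I'''$ with $|I'|=|I'''|=\lfloor\eta n\rfloor$. Let $\hat\Sigma'$ and $\hat\Sigma''$ be the averages of $X_tX_t^\T$ over $I'$ and $I''$. Define
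\[
w_t=\frac{(\hat\Sigma')^{-1}X_t}{|I''|}\quad(t\in I''),\qquad \Psi=\id-\sum_{t\in I''}X_tw_t^\T=\id-\hat\Sigma''(\hat\Sigma')^{-1},
\]
\[
\hat\Theta=\sum_{t\in I''}X_{t+1}w_t^\T+Y_{I'''}\Psi .
\]
By Theorem~\ref{t:up}, at a cost $2e^{-|I'''|/160}$ we may replace $Y_{I'''}$ by $\Theta+sG'$. Here $s^2=\sigma_+^2/|I'''|$, and $G'$ is independent of everything up to the start of $I'''$. Then
\begin{equation}\label{eq:err}
\hat\Theta-\Theta=\sum_{t\in I''}Z_{t+1}w_t^\T+sG'\Psi .
\end{equation}
This is a sum of standard Gaussian vectors times predictable weights. The last $p$ vectors are the columns of $G'$, and their weights are the columns of $s\Psi^\T$. The sum of the outer products of the weights is the observable matrix
\[
V=\frac{(\hat\Sigma')^{-1}\hat\Sigma''(\hat\Sigma')^{-1}}{|I''|}+s^2\Psi^\T\Psi .
\]
By Lemma~\ref{l:gram}, both $\hat\Sigma'$ and $\hat\Sigma''$ are within $\eta$ of $\Sigma$ in operator norm, except with probability $Ce^{-cn}$. Then $\|\Psi\|_\op\le4\eta$ and $s^2\|\Psi\|_\op^2\le32\sigma_+^2\eta/n$. Thus $nV\preceq(1+C_\gamma\eta)\Sigma^{-1}$, where $C_\gamma$ depends only on $\gamma$. For small $\eta$ this gives
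\[
V\preceq V_0:=(1+\eps)^2(n\Sigma^*)^{-1}.
\]
Output $\hat\Theta+G''(V_0-V)^{1/2}$ if $V\preceq V_0$, and $0$ otherwise.

To find the law of the output, set to zero all weights in \eqref{eq:err} from the first one that would violate the bound $V_0$. Then append the columns of the square root of the remaining deficit as weights for the columns of $G''$. By Lemma~\ref{l:mart}, the resulting sum has the law of $GV_0^{1/2}$, conditionally on the data and outputs of the earlier intervals. It equals the output minus $\Theta$ when $V\preceq V_0$. So the conditional law of the output differs from the target by at most $Ce^{-cn}$ on average. Summing over $j$ bounds the distance between the joint laws. \qed

\subsection{Upper bounds in Theorem~\ref{t:test}}\label{s:testup}
The error $\delta_*$ tends to zero, so we may work with \eqref{eq:diff}. Under $\mathrm H_0$ we have $M=0$, and under $\mathrm H_1$ we have $\|M\|_2^2\ge(\lambda+o(1))p$.

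(a) The squared Frobenius norm of \eqref{eq:diff} is a noncentral $\chi^2_{p^2}$ variable, stochastically increasing in $\|M\|_2$. Subtract $p^2$ and divide by $\sqrt2\,p$. The limit is $\cN(0,1)$ under $\mathrm H_0$, and $\cN(\lambda(1+\eps)^{-2}/\sqrt2,1)$ when $\|M\|_2^2/p\to\lambda$. Use the test of level $\alpha'<\alpha$, then let $\alpha'\uparrow\alpha$ and $\eps\downarrow0$.

(b) We have $\|G\|_\op/\sqrt p\to2$ in probability. We also use the following result of \citet{BN}. If $M'$ has bounded rank and the singular values of $M'/\sqrt p$ converge, the largest to $\theta>1$, then $\|M'+G\|_\op/\sqrt p\to\theta+1/\theta$ in probability.

Under $\mathrm H_1$, $\|M\|_\op^2/p\ge\lambda/R+o(1)$. Choose $\eps$ with $\theta_0=(\lambda/R)^{1/2}/(1+\eps)>1$, and reject when the operator norm of \eqref{eq:diff} exceeds $x\sqrt p$, where $2<x<\theta_0+1/\theta_0$. Any sequence of alternatives has a subsequence along which the normalized singular values converge or the largest diverges. In both cases the power tends to one. \qed

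\subsection{Proof of Theorem~\ref{t:loc}(a)}\label{s:locup}
Suppose that $t<t'$ are compatible and $t'-t\ge2w_0$. Choose the length $w$ with $2w\le t'-t<4w$. Then $[t,t')$ contains one, two or three cells of length $w$. One of them is both among the first two after $t$ and among the last two before $t'$, which is impossible. It is therefore enough to show that $\tau$ is compatible with probability at least $1-\alpha$.

Put $B_j=\Sigma_Z^{-1}\Theta_j$, $\Delta=B_2-B_1$, $\delta=\|\Delta\|_2\ge\kappa/\nu$, $s^2=\sigma_+^2/n$ and $\rho=\rho_C$. By Theorem~\ref{t:up}, at a cost $4e^{-n/160}\le\alpha/4$ we may assume that
\[
Y_2-Y_1=\Delta+\sqrt2\,sG,\qquad \bar B=\tfrac12(B_1+B_2)+sG'/\sqrt2,
\]
with $G,G'$ independent of $X_n,\dots,X_{T-n}$ and of the $Y_I$ for the cells.

In the untruncated case, $\E\|D\|_2^2=\delta^2+2s^2p^2\le C\rho\delta^4$. In the truncated case, $\rank(D-\Delta)\le2R$ and $\|D-\Delta\|_\op\le2\sqrt2\,s\|G\|_\op$, so $\E\|D-\Delta\|_2^2\le CRp/T$. Fix a small $\eta>0$ and take the truncation threshold large enough. By Markov's inequality there is an event $\mathcal H$, determined by $(D,\bar B)$ and of probability at least $1-\alpha/4$, on which
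\[
\|\bar B\|_\op\le C,\qquad\|D\|_2^2\le C\rho\delta^4,\qquad\text{and, in the truncated case,}\quad\|D-\Delta\|_2\le\eta\delta .
\]

Let $I$ be a homogeneous cell with matrix $\Theta_j$. For the first statistic in \eqref{eq:FI}, let $\Sigma_I$ be the average of $\E X_tX_t^\T$ over $I$. For the second, let $\Sigma_I=\id$ and replace $Y_I$ by its Gaussian version, at a cost $2e^{-|I|/160}\le C/|I|$. In both cases $\nu^{-1}\id\preceq\Sigma_I\preceq C\,\id$ and $\E[F_I\mid D,\bar B]=(B_j-\bar B)\Sigma_I$. Hence
\[
\ip D{F_I}=\frac{(-1)^j}2\ip\Delta{\Delta\Sigma_I}+\frac{(-1)^j}2\ip{D-\Delta}{\Delta\Sigma_I}-\frac s{\sqrt2}\ip D{G'\Sigma_I}+\xi_I ,
\]
where $\xi_I$ is centred given $(D,\bar B)$. The first term has the correct sign and size at least $\delta^2/(2\nu)$. We compare each of the others with $\delta^2/(6\nu)$.
\begin{itemize}
\item In the truncated case the second term is smaller than this on $\mathcal H$, if $\eta$ is small. Otherwise it is centred with variance at most $Cs^2\delta^2\le C\rho\delta^4/|I|$.
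\item Given $D$, the third term is centred with variance at most $Cs^2\|D\|_2^2$.
\item On $\mathcal H$, the conditional variance of $\xi_I$ is at most $C\|D\|_2^2/|I|$. This is immediate for the second statistic. For the first, $\ip D{F_I}$ is a quadratic form in the stacked trajectory, whose covariance has bounded norm by Lemma~\ref{l:gram}. The matrix of the form has squared Frobenius norm at most $(\nu^2+\|\bar B\|_\op^2)\|D\|_2^2/|I|$.
\end{itemize}
By Chebyshev's inequality, the probability that $\mathcal H$ holds and $I$ is mislabelled is at most $C(1+\rho)/|I|$. Compatibility of $\tau$ involves at most four homogeneous cells of each length. These probabilities therefore sum to at most $8C(1+\rho)/w_0$. This is at most $\alpha/2$ for $w_0=\lceil C'(1+\rho)\rceil$ with $C'$ large. For the second statistic take $w_0=\lceil C'(p+\rho)\rceil$, so that Theorem~\ref{t:up} applies to every cell. \qed

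\section{Proof of the lower bounds}

\subsection{Proof of Theorems~\ref{t:low} and~\ref{t:sharp}(b)}\label{s:conv}
In both cases we are given $\Sigma_Z^{-1}\Theta_j+G_jM_j^{-1/2}$. For Theorem~\ref{t:low}, $M_j=n_j\sigma_-^{-2}\id$ and we set $L=n_1$. For Theorem~\ref{t:sharp}(b), $M_j=n_j(1-\eps)^{-2}\Sigma_j^*$, $\nu=1$, and we set $L=\lfloor\eps n_1/2\rfloor$.

Extend $I_1$ backwards to time $-L$ and start from $X_{-L}=0$. At time $t\in I_j$, submit the query $\sqrt\nu X_t$ to the rule of Lemma~\ref{l:query} for the $j$th matrix. From the answer $y$ form
\[
X_{t+1}=\Sigma_Z\bigl(y/\sqrt\nu+\zeta\bigr),\qquad \zeta\sim\cN_p(0,\Sigma_Z^{-1}-\nu^{-1}\id),
\]
with independent $\zeta$. Given the past, $X_{t+1}\sim\cN_p(\Theta_jX_t,\Sigma_Z)$. The output can thus be coupled with a true trajectory started from $X_{-L}=0$. The two agree if the latter satisfies $\nu\sum_{t\in I_j}X_tX_t^\T\prec M_j$ for all $j$.

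By Lemma~\ref{l:gram}, this fails on $I_j$ with probability at most $2e^{-cn_j}$. For Theorem~\ref{t:low} the sum has norm at most $Cn_j$, and we take $\sigma_-$ small. For Theorem~\ref{t:sharp}(b) it is at most $(1+\eps/2)(1+\eps/4)n_j\Sigma(\Theta_j)\prec M_j$.

It remains to correct the initial law. Starting from $X_{-L}=x$ shifts the mean of $X_0$ by $\Theta_1^Lx$, and the covariance of $X_0$ is at least $\nu^{-1}\id$. So the law of $X_0$ moves by at most $\sqrt\nu\gamma^L\|x\|_2$ in total variation. Averaging over the stationary law of $x$ gives $C\gamma^L\sqrt p\le Ce^{-cn_1}$. \qed

\subsection{Lower bounds in Theorem~\ref{t:test}}\label{s:testlow}
\emph{Step 1. Prior.} Fix an integer $r$ with $r\le R$ eventually, and fix $\lambda'>\lambda$. Let $U,V$ be independent uniformly distributed $p\times r$ matrices with orthonormal columns. Put
\[
M=\Bigl(\frac{\lambda'p}r\Bigr)^{1/2}UV^\T,\quad \Delta=\frac{M}{\sqrt T\,q(\tau/T)},\quad \Theta_1=-\Bigl(1-\frac\tau T\Bigr)\Delta,\quad\Theta_2=\frac\tau T\,\Delta .
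\]
Under the null take $\Theta_1=\Theta_2=0$. Since $\|\Delta\|_\op^2\le2\lambda'p/\ell\to0$, the prior is eventually supported in $\mathrm H_1$ and $\Sigma(\Theta_j)\preceq(1+\eps)\id$.

\emph{Step 2. Reduction.} Apply Theorem~\ref{t:sharp}(b) with $\Sigma_j^*=(1+\eps)\id$. It suffices to treat the observations $\Theta_j+\sigma n_j^{-1/2}G_j$, where $\sigma^2=(1-\eps)^2/(1+\eps)$. Their average with weights $n_j$ is pure noise and is independent of their difference. So we observe $Y=M/\sigma+G$ or $Y=G$. Put $\mu=\lambda'/\sigma^2$, which can be made arbitrarily close to $\lambda$.

\emph{Step 3. Second moment.} Let $\Lambda$ be the likelihood ratio of the mixture. Then
\[
\E_0\Lambda^2=\E\exp\{(\mu/r)\ip{W_1}{W_2}\},
\]
where $W_1,W_2$ are independent copies of $\sqrt p$ times the $r\times r$ corner of a Haar orthogonal matrix. Their density is proportional to $\det(\id-w^\T w/p)^{(p-2r-1)/2}$ on $\|w\|_\op^2<p$ \citep[Chapter 7]{Eat}. This function tends to $e^{-\|w\|_2^2/2}$ and is at most $\exp\{-(1-(2r+1)/p)\|w\|_2^2/2\}$. For $\mu<r$, dominated convergence gives
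\[
\E_0\Lambda^2\to(1-\mu^2/r^2)^{-r^2/2}.
\]
In case (b) with $\lambda<R$, take $r=R$. The second moment is bounded, so the sum of the errors cannot tend to zero along any subsequence.

\emph{Step 4. Exact power.} In case (a), $r$ can be any fixed integer. Let $\bar\Lambda=\E_0[\Lambda\mid\|Y\|_2]$. This is the likelihood ratio of $\|Y\|_2^2$, which after normalization tends to $\cN(0,1)$ under the null and to $\cN(\mu/\sqrt2,1)$ under the mixture. The chi-square divergence is lower semicontinuous under weak convergence, so $\liminf\E_0\bar\Lambda^2\ge e^{\mu^2/2}$. Hence
\[
\limsup\E_0(\Lambda-\bar\Lambda)^2\le(1-\mu^2/r^2)^{-r^2/2}-e^{\mu^2/2},
\]
and the right side tends to zero as $r\to\infty$. A test $\psi$ has power at most $\E_0\psi\bar\Lambda+\E_0|\Lambda-\bar\Lambda|$. The ratio $\bar\Lambda$ increases with $\|Y\|_2$, so by the Neyman--Pearson lemma the chi-square test maximizes $\E_0\psi\bar\Lambda$ at a given level. Let $r\to\infty$ and then $\mu\downarrow\lambda$. \qed

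\subsection{Proof of Theorem~\ref{t:loc}(b)}\label{s:loclow}
Take $\Theta_1=0$, so that $X_0\sim\cN_p(0,\id)$, and compare $\tau=n$ with $\tau=n+\delta$ for an integer $\delta\ge1$. We look for a prior on $\Theta_2$ that belongs to the class with probability at least $7/8$ and makes the two mixtures $1/4$-close in total variation. Every estimator then errs by at least $\delta/2$ with probability at least $3/8-1/8$ at some point of the class. It suffices to treat the two terms of $\rho_c$ separately. Below, $c'$ is a small constant.

\emph{Step 1. The first term.} Let $\Theta_2$ have $R$ singular values equal to $\kappa/\sqrt R\le\gamma$. The Kullback--Leibler divergence of the law with $\tau=n+\delta$ from the law with $\tau=n$ is $\delta\kappa^2/2$. This handles $\delta\le c'(T\wedge\kappa^{-2})$.

Now let $T\kappa^2<cRp$ and $\delta\le c'\{T\wedge p^2/(T\kappa^4)\}$, which implies $\delta\kappa^2\le c'p$. We may assume that $p$ exceeds a large constant. Otherwise $\kappa^{-2}\ge T$ for small $c$, and the first bound suffices.

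\emph{Step 2. Prior.} Put $\bar p=\lfloor p/2\rfloor$ and $r=R\wedge\bar p\ge R/3$. Let $M=uUV^\T$, where $U,V$ are independent $\bar p\times r$ standard Gaussian matrices and $u^2=2\kappa^2/(\bar p^2r)$. Let $\Theta_2$ map the first $\bar p$ coordinates to the next $\bar p$ by $M$, and be zero elsewhere.

Given $V$, the variable $\|UV^\T\|_2^2$ has mean $\bar p\|V\|_2^2$ and variance at most $2\bar p\|V\|_2^4$. Hence $\|M\|_2\ge\kappa$ with probability tending to one as $p\to\infty$. Also $\|U\|_\op,\|V\|_\op\le3\sqrt{\bar p}$ with probability at least $1-2e^{-\bar p/2}$, and then $\|M\|_\op\le9\kappa\sqrt{2/r}\le\gamma$.

\emph{Step 3. Reduction.} The first $\bar p$ coordinates of the process are i.i.d.\ standard Gaussian under both hypotheses. Condition on them. What remains is a regression with coefficient $M$ on $[n+\delta,T)$, and with coefficient $M$ or $0$ on the window $[n,n+\delta)$. With probability at least $1-2e^{-\bar p/2}$, the two Gram matrices have norms below $N=10T$ and $w=10(\bar p\vee\delta)$, respectively.

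Let $S_t=tM+W_t$, where $W$ is a standard $\bar p\times\bar p$ Brownian motion. Put $l=\bar p\wedge\delta$, and let the $l$ orthonormal columns of $O$ span the regressors of the window. By Lemma~\ref{l:query}, one kernel generates the data under the two hypotheses from
\[
\bigl(S_N,(S_{N+w}-S_N)O\bigr)\qquad\text{and}\qquad\bigl(S_N,(W_{N+w}-W_N)O\bigr).
\]
Let $\mathcal K_l$ be the Kullback--Leibler divergence of the first law from the second. It does not depend on $O$, because the prior is invariant under right rotations. Given $S_N$, the second law is a product over columns. Superadditivity of the divergence with respect to a product measure gives $\mathcal K_l\le\mathcal K_{\bar p}/\lfloor\bar p/l\rfloor\le2l\mathcal K_{\bar p}/\bar p$.

Put $\hat M_t=\E[M\mid S_t]$. In its own filtration, $S_t-\int_0^t\hat M_v\,dv$ is a Brownian motion. Girsanov's theorem therefore gives $\mathcal K_{\bar p}\le\frac12\int_N^{N+w}\E\|\hat M_t\|_2^2\,dt$ \citep[Chapter 7]{LSh}. Since $lw=10\delta\bar p$,
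\begin{equation}\label{eq:KL}
\mathcal K_l\le10\,\delta\sup_{0<t\le20T}\E\|\hat M_t\|_2^2 .
\end{equation}

\emph{Step 4. Posterior mean.} Fix $t\le20T$ and write $S=S_t$. Then $u^2t\bar p\le360c$ is small. Consequently
\[
u\|S\|_\op\le9u^2t\bar p+3(u^2t\bar p)^{1/2}\le\tfrac12
\]
with probability at least $1-3e^{-\bar p/2}$. Given $(V,S)$, the rows of $U$ are independent Gaussian vectors with covariance $\Xi=(\id+u^2tV^\T V)^{-1}\preceq\id$, and the mean of $U$ is $uSV\Xi$. Therefore
\[
\|\E[UU^\T\mid S]\|_\op\le r+u^2\|S\|_\op^2\,\|\E[VV^\T\mid S]\|_\op ,
\]
and the same holds with $U$ and $V$ exchanged. When $u\|S\|_\op\le1/2$, both norms are thus at most $4r/3$. Since $\hat M_t=u^2S\,\E[V\Xi V^\T\mid S]$, we then have $\|\hat M_t\|_2\le\frac43u^2r\|S\|_2$. Moreover $\E\|S\|_2^2=t\bar p^2(1+u^2tr)\le2t\bar p^2$.

When $u\|S\|_\op>1/2$, use the Jensen and Cauchy--Schwarz inequalities with $\E\|M\|_2^4\le C\kappa^4$. Altogether,
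\[
\E\|\hat M_t\|_2^2\le C\Bigl(\frac{T\kappa^4}{p^2}+\kappa^2e^{-\bar p/4}\Bigr).
\]
By \eqref{eq:KL}, $\mathcal K_l\le Cc'(1+pe^{-\bar p/4})\le Cc'$. Pinsker's inequality completes the proof. \qed

\subsection{Proof of Proposition~\ref{p:nec}}
We embed the confounding construction of \citet{RSZZ} and \citet{CG} in a VAR process. Let $e=(1,1,0,\dots,0)^\T$, and let $v$ be uniform on $\{0\}^2\times\{\pm(p-2)^{-1/2}\}^{p-2}$. Given $v$, let $(y_t,x_t,w_t)\in\bR\times\bR\times\bR^{p-2}$, $-1\le t\le T$, be i.i.d.\ centred Gaussian vectors with covariance $\id+u(ev^\T+ve^\T)$.

The process $X_t=(y_{t-1},x_t,w_t)$ is a stationary VAR process. The only nonzero row of $\Theta$ is the first, which contains the regression coefficients of $y_t$ on $(x_t,w_t)$. Assumption~\ref{a:bound} holds for small $u$. The entry $(\Sigma_Z^{-1}\Theta)_{12}$ is minus the $(y,x)$ entry of the precision matrix of $(y_t,x_t,w_t)$, namely $-u^2/(1-2u^2)$. It vanishes for $u=0$.

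Take $u^2=c'\min(1,\sqrt p/T)$. Two densities with covariances $\id+E$ and $\id+E'$ have likelihood ratios with inner product $\det(\id-EE')^{-1/2}$ under $\cN_p(0,\id)$. The likelihood ratio of the mixture against $u=0$ therefore has second moment
\[
\E(1-2u^2\ip v{v'})^{-(T+2)}\le\E\exp\{12c'\sqrt p\,|\ip v{v'}|\},
\]
where $v'$ is an independent copy of $v$. The variable $\sqrt p\,\ip v{v'}$ is uniformly sub-Gaussian, so the bound tends to one as $c'\to0$, uniformly in $p$. For small $c'$ the two laws are $1/3$-close in total variation, and the claim follows. \qed

\section{Auxiliary results}\label{s:aux}
We use two standard facts. First, the singular values of an $N_1\times N_2$ standard Gaussian matrix with $N_1\le N_2$ lie between $\sqrt{N_2}-\sqrt{N_1}-x$ and $\sqrt{N_2}+\sqrt{N_1}+x$, each bound failing with probability at most $e^{-x^2/2}$ \citep{DS}. Second, there is a net of at most $9^d$ unit vectors $v\in\bR^d$ such that $\|U\|_\op\le2\max_v|v^\T Uv|$ for every symmetric $U$ \citep[Chapter 4]{Ver}.

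In the next two lemmas, $h\sim\pi$ is independent of $\Gamma$, and $A$ is any fixed symmetric $d\times d$ matrix.

\begin{lemma}\label{l:dual}
$\E\,P(A+\Gamma,h)=\det(A)^k$.
\end{lemma}
\begin{proof}
Let $\mathcal L_U$ be the Laplacian on symmetric matrices, and let
\[
\mathcal L_h=\sum_l\partial_l^2+4\sum_{l<l'}\frac{\partial_l-\partial_{l'}}{h_l-h_{l'}} .
\]
Put $R_l=(U+h_l\id)^{-1}$, $s_1=\sum_{l<l'}\tr(R_lR_{l'})$ and $s_2=\sum_l\{(\tr R_l)^2-\tr R_l^2\}$.

The gradient of $\log\det(U+h_l\id)$ in $U$ is $R_l$. Its Laplacian is $-\E\tr(R_l\Gamma R_l\Gamma)=-\frac12\{\tr R_l^2+(\tr R_l)^2\}$. Hence $\mathcal L_UP=(2s_1-s_2/2)P$. Next, $\partial_lP=P\tr R_l$ and $\partial_l^2P=P\{(\tr R_l)^2-\tr R_l^2\}$. Since $R_l-R_{l'}=-(h_l-h_{l'})R_lR_{l'}$, we get $\mathcal L_hP=(s_2-4s_1)P$. Thus $(\mathcal L_U+\frac12\mathcal L_h)P=0$ as a polynomial.

Let $f(s)=\E\,P(A+s\Gamma,sh)$. Integrate by parts in $\Gamma$ and in $h$, using $\partial_l\log\pi=-2h_l+4\sum_{l'\ne l}(h_l-h_{l'})^{-1}$. This gives
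\[
f'(s)=s\,\E\bigl[(\mathcal L_U+\tfrac12\mathcal L_h)P\bigr](A+s\Gamma,sh)=0 .
\]
So $f(1)=f(0)=\det(A)^k$.
\end{proof}

\begin{lemma}\label{l:tail}
Let $d,k\le m$, $a=10\sqrt m$ and $\mathcal A=\{\|\Gamma\|_\op\le a,\ \|h\|_\infty\le a\}$. Then
\[
\E\bigl[|P(A+\Gamma,h)|\one_{\mathcal A^c}\bigr]\le e^{-2m}\,\E\bigl[|P(A+\Gamma,h)|\one_{\mathcal A}\bigr].
\]
\end{lemma}
\begin{proof}
Let $\xi\sim\cN(0,1)$ and let $f$ be a polynomial of degree at most $N$. Hypercontractivity gives $\|f(\xi)\|_{L^4}\le3^{N/2}\|f(\xi)\|_{L^2}$ \citep[Chapter 5]{Jan}. H\"older's inequality then yields $\|f(\xi)\|_{L^2}\le3^N\|f(\xi)\|_{L^1}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:poly}
\E\bigl[|f(\xi)|\one\{|\xi|>x\}\bigr]\le3^Ne^{-x^2/4}\,\E|f(\xi)| .
\end{equation}
For a unit vector $v$, the variable $\xi=v^\T\Gamma v$ is standard normal and independent of $\Gamma-\xi vv^\T$. As $vv^\T$ has rank one, $P(A+\Gamma,h)$ has degree at most $k$ in $\xi$. Apply \eqref{eq:poly} conditionally, with $x=a/2$, to each $v$ in the net. The event $\{\|\Gamma\|_\op>a\}$ carries a fraction at most $9^d3^ke^{-a^2/16}$ of $\E|P|$.

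For $h_l$, apply \eqref{eq:poly} with $\xi=\sqrt2h_l$ and $x=\sqrt2a$ to the polynomial $P\prod_{l'\ne l}(h_l-h_{l'})^4$, whose degree is at most $5m$. The event $\{\|h\|_\infty>a\}$ carries a fraction at most $k3^{5m}e^{-a^2/2}$. The two fractions add up to at most $e^{-2m}/2$, which proves the lemma.
\end{proof}

The next lemma is standard; compare \citet{NW} and \citet{BM}.

\begin{lemma}\label{l:gram}
Let $\gamma<1$, and let the process start from $0$ or from $\cN_p(0,\Sigma(\Theta^{(0)}))$. The covariance of the stacked trajectory has operator norm at most $C$. For a homogeneous interval $I$ with matrix $\Theta$ and any $x\ge0$, with probability at least $1-2e^{-x}$,
\[
\Bigl\|\sum_{t\in I}X_tX_t^\T-|I|\,\Sigma(\Theta)\Bigr\|_\op\le C\bigl\{\sqrt{|I|(p+x)}+p+x\bigr\}.
\]
\end{lemma}
\begin{proof}
The stacked trajectory is $(\id-\boldsymbol\Theta)^{-1}$ applied to the initial value and the innovations, where $\boldsymbol\Theta$ is a block shift of norm at most $\gamma$. This gives the first claim. If $I$ starts at $s$, then $\|\E X_tX_t^\T-\Sigma(\Theta)\|_\op\le C\gamma^{2(t-s)}$ on $I$, and these terms have a bounded sum. For a unit vector $v$, the Gaussian vector $(v^\T X_t)_{t\in I}$ has covariance of bounded norm. By the Hanson--Wright inequality \citep[Chapter 6]{Ver}, its squared length is within $C(\sqrt{|I|y}+y)$ of its mean with probability at least $1-2e^{-y}$. Take $y=x+p\log9$ and a union bound over the net.
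\end{proof}

\begin{lemma}\label{l:mart}
Let $\xi_1,\dots,\xi_N$ be adapted to a filtration $(\mathcal F_i)$, with $\xi_i\sim\cN_p(0,\id)$ given $\mathcal F_{i-1}$. Let $w_i\in\bR^p$ be $\mathcal F_{i-1}$-measurable, with $\sum_iw_iw_i^\T=V_0$ deterministic. Given $\mathcal F_0$, the matrix $\sum_i\xi_iw_i^\T$ has the law of $GV_0^{1/2}$.
\end{lemma}
\begin{proof}
For a matrix $U$, the sequence $\exp\sum_{i\le j}\{\sqrt{-1}\,\xi_i^\T Uw_i+\frac12\|Uw_i\|_2^2\}$ is a bounded martingale. Its conditional mean is one, so the conditional characteristic function at $U$ is $\exp\{-\frac12\tr(UV_0U^\T)\}$.
\end{proof}

\begin{lemma}\label{l:query}
Suppose that we observe $B+GM^{-1/2}$, where $B$ is an unknown rectangular matrix and $M\succ0$ is known. Let the queries $x_1,x_2,\dots$ be chosen using earlier answers and independent randomness. There is a rule, not depending on $B$, whose $i$th answer has law $\cN(Bx_i,\id)$ given the earlier queries, the earlier answers and $x_i$, as long as $\sum_{j\le i}x_jx_j^\T\prec M$.
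\end{lemma}
\begin{proof}
Multiplying the observation by $M$ gives $S=BM+GM^{1/2}$. For a query $x$ with $M'=M-xx^\T\succ0$, draw a standard Gaussian vector $\xi$ and put
\[
y=SM^{-1}x+(1-x^\T M^{-1}x)^{1/2}\xi,\qquad S'=S-yx^\T .
\]
Then $y\sim\cN(Bx,\id)$. The pair $(y,S')$ is Gaussian with zero cross-covariance, and $S'$ has the law of $BM'+G(M')^{1/2}$. Answer $y$ and continue with $(S',M')$.
\end{proof}

\end{document}
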